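\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\newcommand{\hS}{\widehat{\mathcal S}}
\newcommand{\hR}{\widehat{\mathcal R}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}

\title{Zeros of the Selberg zeta function of symmetric three funnelled surfaces up to doubly exponential height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_b$ be the hyperbolic surface with three funnels of width $2b$. Pollicott and Vytnova showed that the rescaled zeros of its Selberg zeta function lie within $O(1/\sqrt b)$ of four curves, up to rescaled height $e^{\varkappa b}$ for some $\varkappa>0$. We prove that the curves describe the zeros exactly when $\varkappa<1$, and that the error then has exact order $e^{-(1-\varkappa)b}$. We go on to locate and count the zeros up to height $\exp(cbe^b)$. At every scale $e^{kb}$ they are confined between two of the four curves. Near the heights $\frac\pi2e^{kb}$, with $k=o(e^b)$, they all gather on the line $\Re s=\delta/2$. Throughout the range their number obeys the fractal Weyl law, with matching upper and lower bounds.
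\end{abstract}

\section{Introduction}

The Selberg zeta function of a convex cocompact hyperbolic surface $X$ is
\[
Z_X(s)=\prod_{m=0}^\infty\prod_\gamma\bigl(1-e^{-(s+m)\ell(\gamma)}\bigr),
\]
where $\gamma$ runs over the oriented primitive closed geodesics and $\ell(\gamma)$ is the length. The product converges absolutely when $\Re s$ exceeds the dimension $\delta$ of the limit set, and it extends to an entire function \cite{R76,B16}. We always count its zeros with multiplicity.

Let $X_b$ be the three funnelled surface whose three simple closed geodesics have length $2b$. Borthwick \cite{B14} found numerically that for large $b$ the zeros of $Z_{X_b}$ seem to lie on a few curves. Weich \cite{W15} determined the limit of the zeros of size $O(1/b)$. Pollicott and Vytnova \cite{PV} identified the curves, which appear at heights of order $e^b$.

\begin{notation}
\begin{enumerate}
\item[(a)] For $k\ge1$ the zero set at the $k$th scale, and the rescaled critical strip, are
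\[
\hS^{(k)}_b=\{b\,\Re s+ie^{-kb}\,\Im s\mid Z_{X_b}(s)=0\},\qquad \hR(S)=[0,\ln2]+i[-S,S].
\]
\item[(b)] Let $\cC$ be the union of the curves $\cC_j=\{\frac12\ln|\mu_j(\tau)|+i\tau\mid \tau\in\mathbb R,\ \mu_j(\tau)\ne0\}$, where
\[
\mu_{1,2}(\tau)=(1\mp e^{i\tau})^2,\qquad
\mu_{3,4}(\tau)=1-\tfrac12e^{2i\tau}\mp\tfrac12e^{i\tau}\sqrt{4-3e^{2i\tau}}.
\]
The region between $\cC_1$ and $\cC_2$ is
$\cD=\{\sigma+i\tau\mid |e^{2\sigma}-2|\le2|\cos\tau|\}$.
\end{enumerate}
\end{notation}

The main theorem of \cite{PV} states that, for some $\varkappa>0$ and $S=e^{\varkappa b}$, the Hausdorff distance
\begin{equation}\label{eq:haus}
\dist_H\bigl(\hS^{(1)}_b\cap\hR(S),\ \cC\cap\hR(S)\bigr)
\end{equation}
is $O(1/\sqrt b)$ as $b\to\infty$.

The quantity \eqref{eq:haus} can jump when a curve enters $\hR(S)$ through a corner. The curves cross the imaginary axis at the heights
$\mathcal E=\{\pm\frac\pi4,\pm\frac\pi3\}+\pi\mathbb Z$. We therefore also use a version of the distance which has no such boundary effect:
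\[
d_S(\mathcal A,\mathcal B)=\max\Bigl\{\sup_{z\in\mathcal A\cap\hR(S)}\dist(z,\mathcal B),\ \sup_{z\in\mathcal B\cap\hR(S)}\dist(z,\mathcal A)\Bigr\}.
\]
It is non-decreasing in $S$, and $d_S(\hS_b^{(1)},\cC)$ is at most \eqref{eq:haus}.

Throughout, $b$ is larger than an absolute constant. The positive constants $c,C$, and those implied by $O$ and $\asymp$, are absolute unless we say otherwise. They may differ from one statement to another. Our first result is the sharp form of the theorem of \cite{PV}.

\begin{thm}\label{thm:sharp}
For $\pi\le S\le ce^b$ we have
\[
C^{-1}Se^{-b}\le d_S\bigl(\hS^{(1)}_b,\cC\bigr)\le CSe^{-b}.
\]
The same bounds hold for \eqref{eq:haus} whenever $\dist(S,\mathcal E)\ge CSe^{-b}$. For $S\ge ce^b$ both distances are at least $c/C$.
\end{thm}

Thus for $S=e^{\varkappa b}$ the distance $d_S$ tends to zero if and only if $\varkappa<1$, and it then has order $e^{-(1-\varkappa)b}$. In the original coordinates, the four curves stop describing the zeros at height $e^{2b}$. The next theorem says what replaces them. Parts (a) and (b) are uniform in $k$.

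\begin{thm}\label{thm:scales}
Let $k\ge1$.
\begin{enumerate}
\item[(a)] Every point $\sigma+i\tau\in\hS^{(k)}_b$ with $\sigma\ge0$ satisfies
\[
|e^{2\sigma}-2|\le2|\cos\tau|+C(1+k|\tau|)e^{-b}.
\]
\item[(b)] Let $I\subset(0,\infty)$ be a compact interval of length $H$. Suppose that $\tau=te^{-kb}$ satisfies $|\cos\tau|\le\frac13$ and $k\tau\le ce^b$ for all $t\in I$. Then the number of zeros of $Z_{X_b}$ with $\Re s\ge0$ and $\Im s\in I$ is
\[
\frac{3\cdot2^k}{\pi}\bigl(bH+O(1+He^{-b})\bigr).
\]
\item[(c)] There are a set $\cC^{(k)}\subset\cD$, defined in \eqref{eq:Ck}, and $c_k>0$ such that
\[
d_S\bigl(\hS^{(k)}_b,\cC^{(k)}\bigr)=O_k\bigl((Se^{-b})^{1/2^{k+1}}\bigr)\qquad\text{for }\pi\le S\le c_ke^b.
\]
Moreover $\cC^{(1)}=\cC$ and $\cC^{(2)}=\cD$.
\end{enumerate}
\end{thm}

By (c) the zeros fill the whole region $\cD$ at the second scale, so the region in (a) cannot be reduced. At $\tau=\frac\pi2$ the region narrows to a single point. Hence the common intersection point of the curves, observed in \cite{PV}, recurs at every scale.

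\begin{cor}\label{cor:line}
Let $1\le k\le ce^b$. Every zero of $Z_{X_b}$ with $\Re s\ge0$ and $|\Im s-\frac\pi2e^{kb}|\le e^{(k-1)b}$ satisfies
\[
\Re s=\frac\delta2\bigl(1+O(ke^{-b})\bigr).
\]
Each unit interval of such heights carries $\frac3\pi2^k(b+O(1))$ of these zeros.
\end{cor}

So $\Re s\sim\delta/2$ in these windows when $k=o(e^b)$. Proposition~\ref{prop:mean} shows that this fails when $k$ is a small constant multiple of $e^b$. The line $\Re s=\delta/2$ is the one in the conjecture of Jakobson and Naud \cite{JN12} on the essential spectral gap.

At height $T=e^{kb}$ the factor $2^k$ is comparable to $T^\delta$. This leads to a count valid at every height in our range.

\begin{thm}\label{thm:weyl}
For $C\le T\le\exp(cbe^b)$ we have
\[
\#\{s\mid Z_{X_b}(s)=0,\ \Re s\ge-1,\ T\le\Im s\le2T\}\asymp b\,T^{1+\delta}.
\]
\end{thm}

\begin{rem}
For a fixed surface, the upper bound $O(T^{1+\delta})$ is due to Guillop\'e, Lin and Zworski \cite{GLZ}; see \cite{So26} for recent refinements to the right of $\delta/2$. The fractal Weyl conjecture \cite{LSZ} predicts a matching lower bound as $T\to\infty$. We do not prove that conjecture, since for each $b$ our range is finite. The constants in Theorem~\ref{thm:weyl} are absolute, however, and within the range $T^\delta$ becomes doubly exponentially large in $b$.
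\end{rem}

The closest work after \cite{PV} is that of Li, Matheus, Pan and Tao \cite{LMPT}. For general degenerating Schottky families, they approximate the zeta function by ``intermediate zeta functions''. For $X_b$ the error is exponentially small in $b$ up to height $e^{Mb}$, for each fixed $M$, with constants depending on $M$. They recover the results of \cite{PV}, and they conjecture that the intermediate zeta functions follow the growth pattern of the fractal Weyl law. Convergence at a fixed scale, as in Theorem~\ref{thm:scales}(c), could presumably also be derived from their theorem. The new points here are the exact rate and range in Theorem~\ref{thm:sharp}, the region $\cD$, the counting results, and the uniformity for $k$ as large as $ce^b$.

The proof uses the symmetry factorization of \cite{BW16} and, as in \cite{GLZ}, a transfer operator on discs whose size depends on the height. We reduce its determinant exactly to that of a finite matrix. Up to a small error, the rows and columns of this matrix can be regrouped into $2\times2$ blocks with nearly equal singular values. This bounds all its eigenvalues from above and below, with no loss in the dimension. The mechanism is related to the solvable open baker's maps of Nonnenmacher and Zworski \cite{NZ07} and to the special alphabets of Dyatlov and Jin \cite{DJ17}.

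\section{Closed geodesics and the symmetry group}

We write $q=e^{-b}$.

\subsection{Coding by two maps}

The orientation preserving isometries of $X_b$ form a copy of the symmetric group $S_3$. The quotient is an orbifold of genus zero, with cone points of orders $2$ and $3$ and one funnel of width $b$. Thus $X_b=\Gamma\backslash\mathbb H^2$, where $\Gamma$ is the kernel of a surjection $G\to S_3$ and $G=\langle J\rangle*\langle U\rangle$ is Fuchsian. Here $J$ and $U$ are rotations of orders $2$ and $3$, and $UJ$ has translation length $b$.

If the centres of $J$ and $U$ are at distance $r$, then $|\tr UJ|=\sqrt3\cosh r$. So $b$ determines the pair up to isometry, and we may take $J(y)=-1/(qy)$ and $U(y)=1-1/y$. Put
\[
f_0(y)=U^{-1}J(y)=\frac{qy}{1+qy},\qquad f_1(y)=UJ(y)=1+qy .
\]
These are the generators of the $q$-deformed modular group of \cite{MO20}. Their images in $S_3$ are distinct transpositions.

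For a word $w\in\{0,1\}^n$ let $f_w=f_{w_1}\circ\dots\circ f_{w_n}$. By the normal form in a free product, $w\mapsto f_w$ identifies cyclic words with conjugacy classes of elements of infinite order in $G$, and it preserves primitivity. The translation length $\ell_w$ is given by $e^{-\ell_w}=f_w'(y_w)$, where $y_w\in[0,2]$ is the attracting fixed point. Since $qe^{-4q}\le f_a'\le q$ on $[0,2]$, we have $nb\le\ell_w\le n(b+4q)$. As $\delta$ is the exponent of convergence of $\sum_w e^{-s\ell_w}$, it follows that
\begin{equation}\label{eq:delta}
\frac{\ln2}{b+4q}\le\delta\le\frac{\ln2}{b}.
\end{equation}

For a unitary representation $\rho$ of $G$ of dimension $d$, define
\[
Z(s,\rho)=\prod_{m\ge0}\ \prod_{w}\det\bigl(1-\rho(f_w)e^{-(s+m)\ell_w}\bigr),
\]
where $w$ runs over primitive cyclic words. This function has no zeros in $\Re s>\delta$.

A primitive class $g$ of $G$ whose image in $S_3$ has order $p$ gives $6/p$ primitive classes of $\Gamma$, each $p$ times as long. For the regular representation of $S_3$ we have $\det(1-x\rho_{\rm reg}(g))=(1-x^p)^{6/p}$. Hence, as in \cite{VZ,BW16},
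\begin{equation}\label{eq:factor}
Z_{X_b}(s)=Z(s,\rho_{\rm reg})=Z(s,\mathbf 1)\,Z(s,{\rm sgn})\,Z(s,{\rm std})^2 ,
\end{equation}
where ${\rm std}$ is the irreducible representation of $S_3$ by real orthogonal $2\times2$ matrices.

\subsection{A distortion estimate}

For $|y|\le2$ and $a\in\{0,1\}$ we have $|f_a(y)-a|\le3q$. In particular both maps send this disc into its interior. For a word $u$ put
\[
h_u(y)=2\ln\bigl(1+qf_u(y)\bigr),\qquad\text{so that}\qquad f_0'(f_u(y))=qe^{-h_u(y)}.
\]
Let $n(v)$ be the number of occurrences of the block $01$ in a word $v$.

\begin{lemma}\label{lem:dist}
Suppose $kq\le1$. For $u\in\{0,1\}^k$ and $|y|\le2$,
\[
h_u(y)=O(q),\qquad h_u(y)-h_u(0)=O(q^{k+1}).
\]
For $v\in\{0,1\}^{k-1}$, the positive number $\Delta_v=\frac12\bigl(h_{v1}(0)-h_{v0}(0)\bigr)$ satisfies
\[
\Delta_v=q^k\exp\bigl(-2q\,n(v)+O(q)\bigr)=q^k\bigl(1+O(kq)\bigr).
\]
\end{lemma}

\begin{proof}
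We have $f_1'=q$, $f_0'(y)=qe^{O(q)}$ and $f_0'(f_a(y))=q\exp(-2aq+O(q^2))$. By the chain rule, a word $v$ of length $j\le1/q$ satisfies
\[
f_v'(y)=q^j\exp\bigl(-2q\,n(v)+O(q)\bigr)\qquad(|y|\le2).
\]
This gives $h_u'=O(q^{k+1})$, and the bound on $h_u$ is clear. Since $f_{va}(0)=f_v(a)$, we also have $\Delta_v=\int_0^1qf_v'(y)(1+qf_v(y))^{-1}dy$, which gives the last formula.
\end{proof}

\section{Transfer operators and determinants}

Fix $k\ge1$ and $\rho$. Let $\rho_j$ be the transpose of $\rho(f_j)$, and put $N=d\,2^k$. All constants are independent of $\rho$.

Let $H^2$ be the Hardy space of the disc $|y|<2$. On the orthogonal sum of copies of $H^2\otimes\mathbb C^d$ indexed by $\{0,1\}^k$, define
\begin{equation}\label{eq:K}
(\cK_sF)_{va}(y)=e^{-sh_{va}(y)}\rho_0F_{0v}(f_a(y))+\rho_1F_{1v}(f_a(y)),
\end{equation}
where $v\in\{0,1\}^{k-1}$ and $a\in\{0,1\}$.

\begin{notation}
For $s\in\mathbb C$ we write
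\[
t=\Im s,\quad \tau=tq^k,\quad \sigma=b\,\Re s,\quad \lambda=e^{bs},\quad \eta=|s|q^{k+1},\quad \varepsilon=q+\eta .
\]
\end{notation}

Our estimates are made under the conditions
\begin{equation}\label{eq:range}
kq\le1,\qquad|\Re s|\le10,\qquad\eta\le1 .
\end{equation}
Since $h_u(0)$ is real, Lemma~\ref{lem:dist} then gives
\begin{equation}\label{eq:weight}
|e^{-sh_u(0)}|=1+O(q),\qquad e^{-sh_u(y)}=e^{-sh_u(0)}+O(\eta)\quad(|y|\le2).
\end{equation}

In \eqref{eq:K}, expand $F_{jv}(f_a(y))$ in powers of $f_a(y)-a$. By Cauchy's estimate on the circle of radius $\frac12$ about $a$, the $m$th coefficient is $O(2^m\|F_{jv}\|)$. Each block row and each block column of $\cK_s$ has two non-zero entries. Therefore, under \eqref{eq:range},
\begin{equation}\label{eq:nuclear}
\cK_s=\sum_{m\ge0}\cK_s^{(m)},\qquad\operatorname{rank}\cK_s^{(m)}\le2N,\qquad\|\cK_s^{(m)}\|=O\bigl((6q)^m\bigr).
\end{equation}
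Without \eqref{eq:range}, the same expansion shows that $\cK_s$ is an entire family of trace class operators.

\begin{lemma}
For every $k\ge1$ we have $Z(s,\rho)=\det(1-\lambda^{-1}\cK_s)$.
\end{lemma}

\begin{proof}
Use the coordinate $x=f_u(y)$ on the component $u$. Since $f_{jv}\circ f_a=f_j\circ f_{va}$, the block of $\lambda^{-1}\cK_s$ from $jv$ to $va$ becomes $\Phi\mapsto(f_j')^s\rho_j\,\Phi\circ f_j$. Each word $w$ of length $n$ contributes to exactly one diagonal block of the $n$th power, namely the one indexed by the first $k$ letters of $www\cdots$.

If $f$ maps a closed disc holomorphically into its interior, with fixed point $x$, then $\Phi\mapsto g\cdot\Phi\circ f$ has trace $g(x)/(1-f'(x))$; see \cite{R76} or \cite[Chapter 15]{B16}. Thus
\[
\tr(\lambda^{-1}\cK_s)^n=\sum_{w\in\{0,1\}^n}\frac{\tr\rho(f_w)\,e^{-s\ell_w}}{1-e^{-\ell_w}} .
\]
For large real $s$, summing this against $-1/n$ gives the logarithm of both sides. Analytic continuation completes the proof.
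\end{proof}

\begin{lemma}\label{lem:growth}
Under \eqref{eq:range} we have
\[
\ln|Z(s,\rho)|\le CN\bigl(1+\max(0,-\sigma)\bigr).
\]
There is a constant $\sigma_0\ge1$ such that, for $\sigma\ge\sigma_0$, the function $Z(s,\rho)$ has a holomorphic logarithm of size $O(Ne^{-\sigma})$.
\end{lemma}

\begin{proof}
By \eqref{eq:nuclear}, the singular value of $\cK_s$ of index $2Nm+1$ is $O((6q)^m)$. Weyl's inequality gives
\[
\ln|Z(s,\rho)|\le2N\sum_{m\ge0}\ln\bigl(1+Ce^{-\sigma}(6q)^m\bigr).
\]
As $e^{-\sigma}\le q^{-10}$, the terms with $m>20$ have sum $O(1)$, and the first claim follows. For large $\sigma$ we have $\|\lambda^{-1}\cK_s\|\le\frac12$, and $\cK_s$ has trace norm $O(N)$. So $\tr\ln(1-\lambda^{-1}\cK_s)$ is the required logarithm.
\end{proof}

\section{Estimating the finite dimensional approximation}

\subsection{Reduction to a matrix}

Split $H^2$ orthogonally into the constants and the functions vanishing at $0$. Accordingly write
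\[
\cK_s=\begin{pmatrix}A&P\\Q&D\end{pmatrix}.
\]
Here $A=A(s)$ is the $N\times N$ matrix
\begin{equation}\label{eq:A}
(AF)_{va}=e^{-sh_{va}(0)}\rho_0F_{0v}+\rho_1F_{1v}.
\end{equation}

\begin{lemma}\label{lem:schur}
There is a constant $C_0$ such that, if \eqref{eq:range} holds and $|\lambda|\ge C_0\varepsilon$, then
\[
Z(s,\rho)=e^{g(s)}\det\bigl(1-\lambda^{-1}(A+E)\bigr).
\]
Here $g=\tr\ln(1-\lambda^{-1}D)$ and $E=P(\lambda-D)^{-1}Q$ are holomorphic in $s$, and
\[
\|D\|=O(\varepsilon),\qquad g=O(N\varepsilon/|\lambda|),\qquad\|E\|=O(\eta/|\lambda|).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:weight}, the non-constant part of $\cK^{(0)}_sF$ has norm $O(\eta\|F\|)$. The operators $\cK_s^{(m)}$ with $m\ge1$ annihilate the constants. With \eqref{eq:nuclear} this gives $\|P\|=O(1)$, $\|Q\|=O(\eta)$ and $\|D\|=O(\varepsilon)$, and $D$ has trace norm $O(N\varepsilon)$. Choose $C_0$ so that $\|D\|\le\frac12C_0\varepsilon$, and apply Schur's formula for a block determinant.
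\end{proof}

The uniformity in $k$ comes from the next lemma. Put
\[
m_\pm(\tau)=\sqrt{2\pm2|\cos\tau|}.
\]
These are the larger and the smaller of the numbers $|1\pm e^{i\tau}|$. They are $1$-Lipschitz in $\tau$. Also $m_+m_-=2|\sin\tau|$, so $m_-\ge|\sin\tau|$.

\begin{lemma}\label{lem:sing}
The singular values of $A(it)$ are the numbers $m_\pm(t\Delta_v)$, $v\in\{0,1\}^{k-1}$, each repeated $d$ times. Under \eqref{eq:range} we have $\|A(s)-A(it)\|=O(q)$, and each singular value of $A(s)$ is within $O((1+k|\tau|)q)$ of $m_+(\tau)$ or $m_-(\tau)$.
\end{lemma}

\begin{proof}
Group the columns of $A$ in pairs $(0v,1v)$ and the rows in pairs $(v0,v1)$. These permutations preserve singular values. They make $A(it)$ block diagonal, with blocks
\[
\begin{pmatrix}e^{-ith_{v0}(0)}&1\\e^{-ith_{v1}(0)}&1\end{pmatrix}
\begin{pmatrix}\rho_0&0\\0&\rho_1\end{pmatrix}.
\]
The second factor is unitary. The columns of the first have squared norm $2$, and their inner product has modulus $2|\cos(t\Delta_v)|$. This proves the first claim. The others follow from Lemma~\ref{lem:dist}, which gives $h_u(0)=O(q)$ and $t\Delta_v=\tau+O(k|\tau|q)$.
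\end{proof}

\subsection{A counting formula}

When $A$ is invertible, put $Y=A^{-1}(E-\lambda)$. Lemma~\ref{lem:schur} then reads
\begin{equation}\label{eq:left}
Z(s,\rho)=e^{g}\,(-\lambda)^{-N}\det A\,\det(1+Y).
\end{equation}

\begin{prop}\label{prop:count}
Let $kq\le1$, let $-1\le\alpha\le0$, and let $I$ be a compact interval of length $H$. Suppose that on the segment $\alpha+iI$ the matrix $A$ is invertible and
\[
\eta\le\tfrac12,\qquad|\lambda|\ge2C_0\varepsilon,\qquad\|Y\|\le\tfrac9{10}.
\]
Then the number of zeros of $Z(s,\rho)$ with $\Re s\ge\alpha$ and $\Im s\in I$ is
\[
\frac N{2\pi}\bigl(bH+O(1+qH+b|\alpha|)\bigr).
\]
\end{prop}

\begin{proof}
Apply the argument principle to $[\alpha,\beta]+iI$, where $\beta=\sigma_0/b>\delta$. After an arbitrarily small enlargement of $I$, which adds no zeros, we may assume that the horizontal sides contain none. The right side contributes $O(N)$ to the change of argument, by Lemma~\ref{lem:growth}.

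On the left side, traversed downwards, we use \eqref{eq:left}. The factor $\lambda^{-N}$ contributes $NbH$. The factors $e^g$ and $\det(1+Y)$ have continuous logarithms of size $O(N)$. By the block form above, $\det A$ is a constant multiple of
\[
\prod_v\Bigl(e^{-sh_{v1}(0)}\bigl(1-e^{2s\Delta_v}\bigr)\Bigr)^d .
\]
Each $1-e^{2s\Delta_v}$ is non-zero, and it lies in the right half-plane because $\alpha\le0$. So $\det A$ contributes $O(N(1+qH))$.

On a horizontal side at height $t$ we use Backlund's method \cite[\S9.4]{Ti}. Let $\phi=\arg Z(\beta+it,\rho)$ and
\[
\Phi(w)=\tfrac12\Bigl(e^{-i\phi}Z(w+it,\rho)+e^{i\phi}\,\overline{Z(\bar w+it,\rho)}\Bigr).
\]
By Lemma~\ref{lem:growth} we have $\ln|\Phi(\beta)|\ge-CN$, and $\ln|\Phi|\le CN(1+b|\alpha|)$ on the disc $|w-\beta|\le2(\beta-\alpha)$. By Jensen's formula, $\Phi$ has $O(N(1+b|\alpha|))$ zeros in $[\alpha,\beta]$. Between consecutive ones, $\arg Z$ changes by at most $\pi$. Hence
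\begin{equation}\label{eq:backlund}
\arg Z(x+it,\rho)-\arg Z(\beta+it,\rho)=O\bigl(N(1+b|\alpha|)\bigr)\qquad(\alpha\le x\le\beta).
\end{equation}
Adding the four contributions proves the proposition.
\end{proof}

\subsection{The limiting matrices}

In this subsection $k$ is fixed, constants may depend on $k$, and $\rho$ is one of the three irreducible representations in \eqref{eq:factor}.

The Taylor expansion $h_u(0)=\sum_{j=1}^kc_j(u)q^j+O(q^{k+1})$ has rational coefficients. For $\theta\in\mathbb R^k$, let $M_k(\theta)$ be the matrix \eqref{eq:A} with $e^{-sh_u(0)}$ replaced by $\exp(-i\sum_jc_j(u)\theta_j)$. It has a common period $\Pi$ in all the variables $\theta_j$. Under \eqref{eq:range},
\begin{equation}\label{eq:AM}
A(s)=M_k(tq,\dots,tq^k)+O(q|\Re s|+\eta).
\end{equation}
Define
\begin{equation}\label{eq:Ck}
\cC^{(k)}=\bigcup_\rho\bigl\{\ln|\lambda|+i\theta_k\bigm|\theta\in\mathbb R^k,\ 0\ne\lambda\in\spec M_k(\theta)\bigr\}.
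\end{equation}
By Lemma~\ref{lem:dist}, the difference $c_j(v1)-c_j(v0)$ is $0$ for $j<k$ and $2$ for $j=k$. The proof of Lemma~\ref{lem:sing} shows that the singular values of $M_k(\theta)$ are $m_\pm(\theta_k)$. Therefore $\cC^{(k)}\subset\cD$.

\begin{lemma}\label{lem:match}
Suppose that, for all $\theta$, the non-zero eigenvalues of $M_k(\theta)$ have algebraic multiplicity at most $m$. Let $S\ge\pi$, with $Sq$ sufficiently small.
\begin{enumerate}
\item[(a)] If $Z(s,\rho)=0$, $\Re s\ge0$ and $|\tau|\le S$, then $e^{bs}$ is within $O((Sq)^{1/m})$ of an eigenvalue of $M_k(tq,\dots,tq^k)$.
\item[(b)] If $\lambda_0\in\spec M_k(\theta)$, $|\lambda_0|\ge1$ and $|\theta_k|\le S$, then $Z(s,\rho)$ has a zero with $e^{bs}=\lambda_0+O((Sq)^{1/m})$ and $\tau=\theta_k+O(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness there is a radius such that, for every $\theta$, a disc of that radius centred in $\frac12\le|\lambda|\le3$ contains at most $m$ eigenvalues. Hence
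\begin{equation}\label{eq:charlow}
|\det(\lambda-M_k(\theta))|\ge c\,\dist(\lambda,\spec M_k(\theta))^m\qquad(\tfrac12\le|\lambda|\le3).
\end{equation}
In (a), Lemma~\ref{lem:schur} and \eqref{eq:AM} show that the left side is $O(Sq)$, as required.

For (b), start with the height $\theta_kq^{-k}$. For $j=k-1,\dots,1$ in turn, add a number in $[0,\Pi q^{-j}]$ so that $tq^j\equiv\theta_j\pmod\Pi$. This changes $tq^l$ by $O(q)$ for $l>j$. Finally add a number in $[0,2\pi/b]$ so that $e^{ibt}=\lambda_0/|\lambda_0|$. The resulting height $t_0$ satisfies $t_0q^k=\theta_k+O(q)$, and $t_0q^j\equiv\theta_j+O(q)\pmod\Pi$ for $j<k$.

For $|\lambda-\lambda_0|\le\frac12$ put $s=it_0+b^{-1}(\ln|\lambda_0|+\ln(\lambda/\lambda_0))$. Then $e^{bs}=\lambda$ and
\[
\det(\lambda-A-E)=\det(\lambda-M_k(\theta))+O(Sq).
\]
Let $r=L(Sq)^{1/m}$, where $L$ is a large constant. Some circle about $\lambda_0$, of radius between $r$ and $(2N+3)r$, has distance at least $r$ from $\spec M_k(\theta)$. By \eqref{eq:charlow}, Rouch\'e's theorem applies on this circle and gives the zero.
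\end{proof}

\begin{lemma}\label{lem:M1}
Put $\zeta=e^{-2i\tau}$. The eigenvalues of $M_1(\tau)$ are $1\pm e^{-i\tau}$ for $\rho=\mathbf 1$, and their negatives for $\rho={\rm sgn}$. For $\rho={\rm std}$ they are the square roots of the solutions $\mu$ of
\begin{equation}\label{eq:mu}
\mu^2-(2-\zeta)\mu+(1-\zeta)^2=0 .
\end{equation}
In each case the non-zero eigenvalues are simple, and $\cC^{(1)}=\cC$.
\end{lemma}

\begin{proof}
We have $M_1=\left(\begin{smallmatrix}\rho_0&\rho_1\\ \zeta\rho_0&\rho_1\end{smallmatrix}\right)$ with $\rho_j^2=1$. Hence
\[
\det(\lambda-M_1)=\det\bigl((\lambda\rho_0-1)(\lambda\rho_1-1)-\zeta\bigr).
\]
This settles the two characters. For ${\rm std}$ we have $\tr\rho_j=0$ and $\tr\rho_0\rho_1=-1$. So $(\lambda\rho_0-1)(\lambda\rho_1-1)$ has trace $2-\lambda^2$ and determinant $(1-\lambda^2)^2$, which gives \eqref{eq:mu} with $\mu=\lambda^2$. The discriminant $\zeta(4-3\zeta)$ does not vanish. The squares of the eigenvalues found are the complex conjugates of $\mu_1(\tau),\dots,\mu_4(\tau)$.
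\end{proof}

\begin{lemma}\label{lem:M2}
For $\rho=\mathbf 1$, the eigenvalues of $M_2(\theta)$ are the roots of the two equations
\begin{equation}\label{eq:quad}
\lambda^2-(1+z)\lambda+z(1-y^2)=0,\qquad z=\pm e^{-i(\theta_1-\theta_2/2)},\quad y=e^{-i\theta_2}.
\end{equation}
The non-zero eigenvalues are simple, and $\cC^{(2)}=\cD$.
\end{lemma}

\begin{proof}
From $f_{u_1u_2}(0)=u_1+qu_2+O(q^2)$ we get $c_1(u)=2u_1$ and $c_2(u)=2u_2-u_1$. In the order $00,01,10,11$,
\[
M_2=\begin{pmatrix}1&0&1&0\\y^2&0&1&0\\0&z^2&0&1\\0&z^2y^2&0&1\end{pmatrix},
\qquad\det(\lambda-M_2)=(\lambda^2-\lambda)^2-z^2(\lambda-1+y^2)^2 .
\]
This factors as in \eqref{eq:quad}. A common root of the two factors satisfies $\lambda^2=\lambda$ and $\lambda=1-y^2$, so it is $0$. A double root of one factor requires $(1-z)^2=-4zy^2$. This forces $z=-1$, and the root is again $0$.

Now fix $\theta_2$ and let $z$ move along the unit circle. At $z=1$ the roots are $1\pm y$, with moduli $m_\pm(\theta_2)$. At $z=-1$ the two roots have equal moduli. By continuity, the moduli take every value in $[m_-(\theta_2),m_+(\theta_2)]$. Thus $\cD\subset\cC^{(2)}$.
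\end{proof}

\section{Results on the zeros}

\subsection{Location and number}\label{ss:loc}

In parts (a) and (b) below, and in the rest of this subsection, we take $\rho=\rho_{\rm reg}$, so that $N=6\cdot2^k$.

\begin{proof}[Proof of Theorem~\ref{thm:scales}]
(a) By \eqref{eq:delta} we have $0\le\sigma\le\ln2$, so the left side is at most $2$. The claim is therefore trivial if $k|\tau|q$ exceeds a small constant. It is also trivial if $kq>1$, because $2-2|\cos\tau|\le2|\tau|$.

In the remaining case $\varepsilon=O((1+|\tau|)q)$ is small. By Lemma~\ref{lem:schur}, $\lambda$ is an eigenvalue of $A+E$, so $|\lambda|$ lies between the extreme singular values of this matrix. Lemma~\ref{lem:sing} gives
\[
m_-(\tau)-C(1+k|\tau|)q\le e^\sigma\le m_+(\tau)+C(1+k|\tau|)q ,
\]
and the claim follows.

(b) The hypotheses give $\tau\ge1$, $kq\le c$ and $m_-(\tau)\ge2/\sqrt3$. On the segment $iI$, Lemmas~\ref{lem:schur} and~\ref{lem:sing} give $\varepsilon=O(c)$ and $\|Y\|\le\frac{\sqrt3}2+O(c)$. For small $c$, Proposition~\ref{prop:count} applies with $\alpha=0$.

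(c) Apply Lemma~\ref{lem:match} with $m=2^{k+1}$ to each factor in \eqref{eq:factor}, and use Lemmas~\ref{lem:M1} and~\ref{lem:M2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:line}]
Here $|\tau-\frac\pi2|\le q$, so part (a) gives $\sigma=\frac12\ln2+O(kq)$. By \eqref{eq:delta}, $b\delta=\ln2+O(q)$. The count is part (b) with $H=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
We choose a large constant $K$, then $c$ small in terms of $K$, and then take $b$ and $T$ large in terms of both. Define $k\ge1$ by
\[
\tau_0:=Tq^k\in[Kq,K).
\]
Then $kq\le2c$, and \eqref{eq:delta} gives $N\asymp T^\delta$.

For the upper bound let $t\in[T,2T]$. By Lemma~\ref{lem:growth}, $\ln|Z_{X_b}|\le CNb$ on the disc of radius $6$ about $1+it$, and $\ln|Z_{X_b}|\ge-CN$ at its centre. By Jensen's formula, the concentric disc of radius $3$ contains $O(Nb)$ zeros. The rectangle $[-1,\delta]+i[T,2T]$ is covered by $O(T)$ such discs.

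For the lower bound put $r=\frac1{10}\min(\tau_0,1)$. Remove from $[\tau_0,\tau_0+10r]$ the points within $2r$ of $\pi\mathbb Z$. What remains contains an interval of length $r$, and $|\sin\tau|\ge r$ on it. The corresponding interval $I\subset[T,2T]$ of heights has length $H\ge T/(10K)$.

For $t\in I$ we have $\tau\le20Kr$, and also $q\le10r/K$. Define $\alpha\in[-1,0]$ by $e^{b\alpha}=r/4$. On $\alpha+iI$, Lemma~\ref{lem:sing} shows that the smallest singular value of $A$ is at least
\[
r-O(q+c\tau)=r\bigl(1-O(K^{-1}+cK)\bigr)\ge r/2 .
\]
Moreover $\eta\le2\tau q$, so $\varepsilon/|\lambda|=O(K^{-1}+Kq)$ is small. Finally $\|E\|/r=O(\tau q/r^2)$. This is $O(1/K)$ if $\tau_0\le1$, since then $\tau\le20r$, and it is $O(Kq)$ otherwise. Hence $\|E\|\le r/8$ and $\|Y\|\le\frac34$.

Proposition~\ref{prop:count} now gives $\frac N{2\pi}(bH+O(qH+b))$ zeros with $\Re s\ge\alpha$ and $\Im s\in I$. For large $T$ this is at least a constant multiple of $bT^{1+\delta}$.
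\end{proof}

We can also compute the mean real part of the zeros. With $\tau_0=\frac\pi2$ and $\kappa>0$, the next result shows that the zeros in Corollary~\ref{cor:line} no longer all satisfy $\Re s\sim\delta/2$. With $\kappa=0$ and $\tau_0\ne\frac\pi2$, it shows that a positive proportion of the zeros stay to the left of that line.

\begin{prop}\label{prop:mean}
Fix $\tau_0\in(0,\pi)$ with $|\cos\tau_0|<\frac13$. Let $b\to\infty$ and $ke^{-b}\to\kappa\in[0,c]$. The mean of $b\,\Re s$, over the zeros with $\Re s\ge0$ and $|\Im s-\tau_0e^{kb}|\le e^{b/2}$, tends to
\[
\tfrac12\ln\bigl(2\sin(\tau_0e^{-\kappa/2})\bigr).
\]
\end{prop}

\begin{proof}
Let $I$ be the given interval of heights, so that $H=2e^{b/2}$. On $[-\frac12,0]+iI$ we have $\tau\to\tau_0$, $\varepsilon=O(q)$ and $\|E\|=O(q^{1/2})$. Hence $\|Y\|\le\frac9{10}$ there, and by \eqref{eq:left} this rectangle contains no zeros. On its left side $\|Y\|=O(q^{1/2})$, so
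\[
\ln|Z_{X_b}|=\tfrac12Nb+\ln|\det A|+O(Nq^{1/2}).
\]
On $\frac12+iI$ we have $\ln|Z_{X_b}|=O(Nq^{1/2})$, by Lemma~\ref{lem:growth}.

We apply Littlewood's lemma \cite[\S9.9]{Ti} to $[-\frac12,\frac12]+iI$. It expresses $2\pi\sum(\Re s+\frac12)$, summed over the zeros, as the integral of $\ln|Z_{X_b}|$ over the left side minus that over the right side, plus the integral of $\arg Z_{X_b}$ over the top minus that over the bottom. The last two are $O(Nb)$, by \eqref{eq:backlund} and Lemma~\ref{lem:growth}. Thus
\[
2\pi\sum\bigl(\Re s+\tfrac12\bigr)=\tfrac12NbH+\int_I\ln|\det A(-\tfrac12+it)|\,dt+o(NH).
\]
By Proposition~\ref{prop:count}, $2\pi$ times the number of zeros is $NbH+o(NH)$. So the required mean equals, up to $o(1)$, the average over $I$ of
\[
\frac1N\ln|\det A|=2^{-k}\sum_{v\in\{0,1\}^{k-1}}\ln|2\sin(t\Delta_v)|+O(q).
\]
By Lemma~\ref{lem:dist}, $t\Delta_v=\tau_0e^{-2qn(v)}+o(1)$, and for small $c$ the summands are uniformly bounded. For a uniformly chosen word $v$, the law of large numbers gives $q\,n(v)\to\kappa/4$ in probability. The result follows.
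\end{proof}

\subsection{The distance to the four curves}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By Lemma~\ref{lem:M1}, we may apply Lemma~\ref{lem:match} with $k=m=1$. This gives $d_S(\hS_b^{(1)},\cC)=O(Sq)$. The upper bound for \eqref{eq:haus} also requires an analysis of the edge of the strip, which we give in Appendix~\ref{app}. Since $d_S$ is non-decreasing and at most \eqref{eq:haus}, it remains to bound $d_S$ from below for $\pi\le S\le c/q$.

Let $n=\lfloor S/\pi\rfloor-1$ and $\tau_0=n\pi+\frac\pi4$, so that $S/8\le\tau_0\le S-2$. The numbers $|\mu_j(\tau_0)|$ are $2+\sqrt2$, $2$, $1$ and $2-\sqrt2$, in some order. So near its rightmost point at height $\tau_0$, the set $\cC$ is just the graph of
\[
\psi(\tau)=\ln\bigl|1+e^{-i(\tau-n\pi)}\bigr|,\qquad\text{where}\quad\psi'(\tau_0)=-\tfrac12\tan\tfrac\pi8\ne0 .
\]
Put $\lambda_0=1+e^{-i\pi/4}$. By Lemma~\ref{lem:match}(b), $Z(s,\mathbf 1)$ has a zero with $\tau=tq=\tau_0+O(q)$ and $\lambda=\lambda_0+O(Sq)$. The point $\sigma+i\tau$ lies in $\hR(S)$.

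We locate this zero more precisely by using $k=2$. Put $\vartheta=tq^2\asymp Sq$. Since $\Re s=O(1/b)$ and $|s|q^3=O(q\vartheta)$, Lemma~\ref{lem:schur} and \eqref{eq:AM} give
\[
\det\bigl(\lambda-M_2(\tau,\vartheta)\bigr)=O(q/b+q\vartheta).
\]
By Lemma~\ref{lem:M2} and \eqref{eq:charlow}, we have $\lambda=\lambda_1+O(q/b+q\vartheta)$, where $\lambda_1$ solves \eqref{eq:quad} with $\theta=(\tau,\vartheta)$. That is,
\[
\lambda_1=1+z-z(1-e^{-2i\vartheta})/\lambda_1 .
\]
Hence $1+z=\lambda_1+O(\vartheta)=\lambda_0+O(\vartheta)$, which forces $z=e^{-i(\tau-n\pi-\vartheta/2)}$. Substituting once more,
\[
\lambda_1=(1+z)\Bigl(1-2i\vartheta\frac{z}{(1+z)^2}+O(\vartheta^2)\Bigr).
\]
The number $z/(1+z)^2$ is real, so $\ln|\lambda_1|=\psi(\tau-\vartheta/2)+O(\vartheta^2)$. As $q=O(\vartheta)$, we obtain
\[
\sigma-\psi(\tau)=-\tfrac12\psi'(\tau_0)\,\vartheta+O(\vartheta^2+\vartheta/b).
\]
For small $c$ and large $b$, the right side has modulus $\asymp Sq$. The graph of $\psi$ has bounded slope near $\tau_0$, so $\dist(\sigma+i\tau,\cC)\asymp Sq$.
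\end{proof}

\begin{rem}
The proof replaces $\tau$ by $\tau(1-q/2)$. This suggests that the rightmost chain repeats after $\pi e^b+\frac\pi2$ rather than $\pi e^b$. For $2b=3\pi$ these numbers are $351.29$ and $349.72$, and the spacing computed in \cite[Table 1]{PV} is $351.33$.
\end{rem}

\section{$L$-functions and other symmetric surfaces}

Apart from the proof of Theorem~\ref{thm:scales}(c), Section~\ref{ss:loc} used no property of $\rho$ except unitarity. We have therefore also proved the following.

\begin{thm}
Let $\rho$ be any unitary representation of $G$, of finite dimension $d$. Then Theorem~\ref{thm:scales}(a) and (b), Corollary~\ref{cor:line} and Theorem~\ref{thm:weyl} hold for $Z(s,\rho)$, with all counts multiplied by $d/6$. The constants do not depend on $\rho$.
\end{thm}

If $\Gamma_0<G$ is torsion free and has index $d$, then the zeta function of $\Gamma_0\backslash\mathbb H^2$ is $Z(s,\rho)$, where $\rho$ is the permutation representation on $G/\Gamma_0$ \cite{VZ}. So the theorem applies to every finite cover of $X_b$. It also applies to the symmetric funnelled torus of width $6b$, which corresponds to the commutator subgroup of $G$.

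\appendix
\section{The edge of the critical strip}\label{app}

Here we prove the upper bound for \eqref{eq:haus} in Theorem~\ref{thm:sharp}. We take $k=1$, assume that $Sq$ is small, and write $\sigma_j(\tau)=\frac12\ln|\mu_j(\tau)|$.

\begin{lemma}\label{lem:axis}
The curves $\cC_j$ meet the imaginary axis only at heights in $\mathcal E\cup\pi\mathbb Z$. At heights in $\mathcal E$ the crossing is transversal. At height $n\pi$ the branch meeting the axis belongs to ${\rm std}$, and it satisfies $\sigma_j(n\pi+\xi)=4\xi^2+O(|\xi|^3)$.
\end{lemma}

\begin{proof}
The curves $\cC_1$ and $\cC_2$ meet the axis, transversally, where $|\cos\tau|=\frac12$.

Equation \eqref{eq:mu} can be written as $p^2=\mu\zeta$, with $p=\mu+\zeta-1$. If $|\mu|=|\zeta|=1$, then $\mu=pw$ and $\zeta=p/w$ with $|p|=|w|=1$. Hence $p(2\Re w-1)=1$, so $p=\pm1$. This leaves $(\mu,\zeta)=(1,1)$ and $(\mu,\zeta)=(\mp i,\pm i)$.

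In the second case $\tau\in\pm\frac\pi4+\pi\mathbb Z$. Implicit differentiation gives $d\ln\mu/d\ln\zeta=(3\mp4i)/5$, which is not real, so the crossing is transversal.

Near $(1,1)$ put $u=1-\zeta=2i\xi+2\xi^2+O(|\xi|^3)$. Then $\mu=1+u-u^2/\mu$, so $\ln\mu=u-\frac32u^2+O(|u|^3)$. Its real part is $8\xi^2+O(|\xi|^3)$.
\end{proof}

At a tangency, an error $O(Sq)$ in $\sigma$ could push the zeros out of the strip along an arc of length $\sqrt{Sq}$. The next lemma excludes this.

\begin{lemma}\label{lem:tangent}
Let $Z(s,{\rm std})=0$, where $\tau=n\pi+\xi\in[-S,S]$ and $\xi$ is small. Put $\omega=|\xi|+Sq$, and suppose that $\lambda=\pm1+O(\omega)$. Then
\[
\sigma=4\xi^2+O(|\xi|^3+Sq\,\omega).
\]
\end{lemma}

\begin{proof}
The function $\phi_a(y)=t(h_a(y)-2aq)$ has real Taylor coefficients and is $O(Sq)$ for $|y|\le2$. Since $\Re s=O(\omega)$,
\[
e^{-sh_a(y)}=e^{-2ia\tau}-i\phi_a(y)+O(Sq\,\omega).
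\]
Consequently
\[
A=M_1(\tau)+iA'+O(Sq\,\omega),\qquad Q=iQ'+O(Sq\,\omega),\qquad P=P'+O(\omega),
\]
where $A',Q',P'$ are real operators of norms $O(Sq)$, $O(Sq)$ and $O(1)$. Also $(\lambda-D)^{-1}=\pm1+O(\omega)$. Hence
\[
A+E=M_1(\tau)+iR+O(Sq\,\omega),
\]
with $R$ real and $\|R\|=O(Sq)$.

The number $\pm1$ is a simple eigenvalue of the real matrix $M_1(0)$. For matrices near $M_1(0)$, the corresponding eigenvalue $\Lambda$ is an analytic function which is real on real matrices. So the differential of $\ln|\Lambda|$ at $M_1(0)$ vanishes on $iR$. Since $M_1(\tau)=M_1(0)+O(\omega)$,
\[
\sigma=\ln|\Lambda(A+E)|=\ln|\Lambda(M_1(\tau))|+O(Sq\,\omega).
\]
Now apply Lemma~\ref{lem:axis}.
\end{proof}

\begin{proof}[Proof of the upper bound for \eqref{eq:haus}]
We choose a large constant $L$, then $C\ge10L$, and then $c$ small. Assume that $\dist(S,\mathcal E)\ge CSq$.

Let $\sigma+i\tau\in\hS_b^{(1)}\cap\hR(S)$. By Lemma~\ref{lem:match}(a), $\sigma=\sigma_j(\tau)+O(Sq)$ for some $j$. If $\sigma_j(\tau)\ge0$, then $\sigma_j(\tau)+i\tau\in\cC\cap\hR(S)$. Otherwise, Lemma~\ref{lem:axis} shows that $\sigma+i\tau$ is within $O(Sq)$ of a transversal crossing. That crossing lies in $\hR(S)$, by the assumption on $S$.

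Conversely, let $\sigma_j(\tau)+i\tau\in\hR(S)$. By the assumption on $S$, every component of $\{\sigma_j\ge0\}\cap[-S,S]$ has length at least $10LSq$. So the component containing $\tau$ has a point $\tau'=\tau+O(LSq)$ whose distance from $\pm S$, and from every zero of $\sigma_j$, is at least $LSq$.

Lemma~\ref{lem:match}(b) gives a rescaled zero at height $\tau'+O(q)\in[-S,S]$, with real part $\sigma_j(\tau')+O(Sq)$. This real part is positive. Near a tangency this follows from Lemma~\ref{lem:tangent}. Near a crossing it follows from transversality. Elsewhere $\sigma_j(\tau')$ is bounded below by a positive constant. The real part is at most $\ln2$ by \eqref{eq:delta}, so the rescaled zero lies in $\hR(S)$.
\end{proof}

\end{document}
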